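\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\let\on=\operatorname
\def\R{\mathbb R}
\def\Imm{\on{Imm}}

\begin{document}
\title[Complete Sobolev metrics on spaces of submanifolds]
{Complete Sobolev metrics on spaces of submanifolds of a generic
Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an open and dense set of Riemannian metrics on a closed manifold $N$,
the $H^k$-norm of a vector field along a closed immersed submanifold of
dimension $m\ge7$ bounds its $C^1$-norm, with a constant independent of the
submanifold, as soon as $k\ge\frac m2+3$. This order is sharp for $m\ge8$.
We deduce Mumford's completeness conjecture for these ambient metrics, in
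every codimension: the constant coefficient Sobolev metrics of such orders
are metrically and geodesically complete and have minimizing geodesics.
Their geodesic distance dominates the Fr\'echet distance. The same holds for
hypersurfaces of dimension $m\ge2$ in spheres, hyperbolic spaces and
sufficiently pinched manifolds.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Michor and Mumford \cite{MM} proved that the $L^2$-metric gives distance zero
between any two isotopic submanifolds of type $M$ in a Riemannian manifold
$(N,g)$. They also showed that a mean curvature weight separates embedded
submanifolds again. This started the search for invariant metrics on
$\Imm(M,N)$ with a good global geometry. The basic candidates are the Sobolev
metrics with constant coefficients,
\[
G^k_f(h,h)=\sum_{j=0}^k a_j\int_M|\nabla^jh|^2\on{vol}(f^*g),
\qquad a_0,a_k>0,\quad a_j\ge0 .
\]
Mumford conjectured that Sobolev metrics of high order are geodesically
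complete; see \cite{BMW} for the history. For plane curves this was proved by
Bruveris, Michor and Mumford \cite{BrMM}. Bruveris \cite{Br} added metric
completeness and minimizing geodesics, and Bauer, Maor and Michor \cite{BMM}
treated curves in manifolds. For surfaces in Euclidean space, Bauer, Maor and
Wirth \cite{BMW} obtained completeness after inserting mean curvature weights.
They list higher dimensions, curved ambient spaces and unweighted metrics as
open problems. A related problem, raised by Bauer, Harms and Michor
\cite{BHM}, is to bound the Fr\'echet distance by a Sobolev distance.

The common obstacle is that the constant in the Sobolev embedding depends on
the immersion. It blows up on thin tubes, and the inequality of Michael and
Simon \cite{MS} controls it only through the mean curvature, which does not
occur in $G^k$. We show that a generic ambient curvature removes this
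obstacle altogether. Let $m=\dim M$. Under an open algebraic condition on the
curvature tensor of $N$, which we call \emph{$m$-admissibility}, we prove that
\[
\|h\|_{L^\infty}+\|\nabla h\|_{L^\infty}\le C\sqrt{G^k_f(h,h)}
\qquad\text{for }k\ge\tfrac m2+3,
\]
with \emph{one constant for all immersions $f$ of all closed $m$-manifolds}
(Theorem \ref{sobolev}). The reason is that the skew part of $\nabla^2h$ is
$R^g(Tf,Tf)h$. For admissible curvature this tensor and $h$ locally determine
the tangent plane of $f$. So the submanifold cannot bend much where $h$ is
large. In a flat ambient space the inequality is false at every order, and for
$m\ge8$ it is false in every ambient space if $k<\frac m2+3$
(Proposition \ref{sharp}).

It follows that $G^k$ is metrically and geodesically complete, and that any two
Sobolev immersions in one component are joined by a minimizing geodesic
(Theorem \ref{complete}). It also follows that the geodesic distance on shape
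space dominates the Fr\'echet distance and separates all immersed shapes
(\ref{distance}). On a closed manifold $N$, an open and dense set of metrics is
$m$-admissible for all $7\le m<\dim N$ (Theorem \ref{generic}). For
hypersurfaces there are explicit admissible metrics in all dimensions $m\ge2$
(\ref{examples}).

This does not settle every case of the conjecture. The method says nothing
about flat ambient spaces, about generic metrics when $m\le6$, or about the one
or two integer orders with $\frac m2+1<k<\frac m2+3$.

Section \ref{s3} contains the algebra, section \ref{s4} the inequality, and
section \ref{s5} its consequences. The analytic tools are Hamilton's
interpolation inequalities \cite{H}, a continuation argument for graphs in the
manner of Langer \cite{La}, and the level set method of De Giorgi and
Stampacchia \cite{St}. The passage from estimates on metric balls to
completeness follows the scheme of \cite{Br} and \cite{BMW}.

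\section{Vector fields along an immersion}\label{s2}

\subsection{Conventions}\label{conv}
Let $M$ be a closed manifold of dimension $m\ge2$. Let $(N,g)$ be a complete
connected Riemannian manifold of dimension $n>m$ with bounded geometry: the
injectivity radius is positive, and the curvature $R^g$ and each of its
covariant derivatives are bounded. We write $\Imm(M,N)$ for the manifold of
smooth immersions and
\[
B_i(M,N)=\Imm(M,N)/\on{Diff}(M)
\]
for shape space. For an integer $k>\frac m2+1$, $\Imm^k(M,N)$ is the Hilbert
manifold of immersions of Sobolev class $H^k$.

A tangent vector at $f$ is a section $h$ of $f^*TN$. The connection $\nabla$ on
$f^*TN$-valued tensor fields on $M$ is induced by the Levi-Civita connections
of $g$ and $f^*g$. Unless we say otherwise, lengths, volumes, integrals and the
$L^p$-norms $\|\cdot\|_p$ refer to $f^*g$. We put
\[
\|h\|_{H^k}^2=\sum_{j=0}^k\|\nabla^jh\|_2^2 .
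\]

\subsection{Interpolation}\label{interp}
For a tensor field $X$ on a closed Riemannian $m$-manifold and
$2\le p_0,p_2\le\infty$ with $\frac2{p_1}=\frac1{p_0}+\frac1{p_2}>0$, Hamilton
(\cite{H}, Theorem 12.1) proved
\[
\|\nabla X\|_{p_1}^2\le C(m,p_1)\,\|X\|_{p_0}\|\nabla^2X\|_{p_2}.
\]
The proof is one integration by parts, so it applies to tensor fields with
values in a Euclidean bundle with metric connection. By iteration we get, for
$2\le q\le\infty$ and $1\le i\le l$,
\begin{equation}
\|\nabla^iX\|_p\le C\,\|X\|_q^{1-i/l}\,\|\nabla^lX\|_2^{i/l},
\qquad \frac1p=\Bigl(1-\frac il\Bigr)\frac1q+\frac i{2l}.
\tag{1}
\end{equation}
Here $C$ depends only on $m,l,q$. The case $q=2$ shows that $G^k_f(h,h)$ and
$\|h\|_{H^k}^2$ are equivalent, with constants independent of $M$ and $f$.

\subsection{The curvature term}\label{theta}
For $h\in\Gamma(f^*TN)$ define
\[
\Theta(X,Y)=\nabla^2h(X,Y)-\nabla^2h(Y,X)=R^g(Tf.X,Tf.Y)h,
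\]
and consider the pair $W=(h,\Theta)$ as a section of the direct sum bundle.
The two expressions for $\Theta$ give
\begin{equation}
|h|\le|W|\le C|h|,\qquad
\|\nabla^jW\|_2\le C\|h\|_{H^k}\quad\text{for }j\le k-2 ,
\tag{1}
\end{equation}
with $C$ independent of $M$ and $f$.

\section{Curvature tensors which detect tangent planes}\label{s3}

\subsection{Admissible curvature}\label{adm}
Let $\mathcal R$ be the space of algebraic curvature tensors on $\R^n$. A
\emph{frame} is a linear isometric embedding $e:\R^m\to\R^n$. Its columns are
$e_1,\dots,e_m$, and $P_e$ is the orthogonal projection onto its image. For
$R\in\mathcal R$ and $h\in\R^n$ put
\[
\Phi_{R,h}(e)=\bigl(R(e_a,e_b)h\bigr)_{1\le a,b\le m}.
\]
A set of frames is \emph{narrow} if $\|P_e-P_{\tilde e}\|<\frac1{10}$ in
operator norm for any two of its elements. We call $R$ \emph{$m$-admissible}
if, for each unit vector $h$, all connected components of all fibers of
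$\Phi_{R,h}$ are narrow. We call $(N,g)$ \emph{$m$-admissible} if its curvature
tensors, read in all orthonormal bases at all points, lie in a compact set of
$m$-admissible tensors.

\begin{lem*}
Let $\mathcal K$ be a compact set of $m$-admissible tensors. There is
$\delta>0$ such that, for $R\in\mathcal K$ and $|h|=1$, every compact connected
set of frames on which $\Phi_{R,h}$ has oscillation at most $\delta$ is narrow.
In particular, the $m$-admissible tensors form an open set.
\end{lem*}

\begin{demo}{Proof}
Otherwise there are counterexamples $(R_i,h_i,K_i)$ with $\delta_i\to0$. Along
a subsequence $R_i\to R\in\mathcal K$, $h_i\to h$, and the sets $K_i$ converge
in the Hausdorff metric. The limit set is connected, lies in one fiber of
$\Phi_{R,h}$, and is not narrow. This is a contradiction. If $\tilde R$ is
close to $R$, then $\Phi_{R,h}$ has small oscillation on each fiber of
$\Phi_{\tilde R,h}$. This gives the last assertion.
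\qed\end{demo}

\subsection{Examples: hypersurfaces}\label{examples}
Let $n=m+1\ge3$.

\smallskip\noindent
(1) \emph{Constant curvature $\kappa\ne0$ is admissible.} Let $E$ be the image
of $e$, and let $|h|=1$. We have
\[
R(e_a,e_b)h=\kappa\bigl(\langle e_b,h\rangle e_a-\langle e_a,h\rangle e_b\bigr).
\]
If all these vectors vanish, then $E=h^\bot$. Otherwise they span the
$(m-1)$-dimensional space $E\cap h^\bot$, and their norms determine $|P_eh|$.
The orthogonal complement of $E\cap h^\bot$ is a $2$-plane containing $h$, and
$E$ meets it in a line which makes a prescribed angle with $h$. So at most two
planes $E$ occur in each fiber, and $E$ is constant on its components.

Thus spheres and hyperbolic spaces are admissible. By the lemma there is
$\varepsilon(n)>0$ such that $(N,g)$ is also admissible if all its sectional
curvatures are within $\varepsilon(n)$ of $1$, or all are within
$\varepsilon(n)$ of $-1$.

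\smallskip\noindent
(2) \emph{For $m=2$, an invertible curvature operator is admissible.} Here
$R(e_1,e_2)h=(L\nu)\times h$, where $\nu=e_1\times e_2$ and $L$ is the
curvature operator up to sign. On a fiber, the unit vector $\nu$ lies on an
affine line, so it takes at most two values. This covers surfaces in every
closed $3$-manifold of positive or of negative sectional curvature.

\subsection{Counting linear conditions}\label{count}
For a subspace $U\subset\bigwedge^2\R^n$ and $h\ne0$, let $\on{rk}(U,h)$ be the
codimension in $\mathcal R$ of the space of all $R$ with $R(\beta)h=0$ for
all $\beta\in U$.

Choose any basis $v_1,\dots,v_n$ of $\R^n$. Give its elements real weights which
are distinct and have distinct pairwise sums. The \emph{leading term} of a
nonzero bivector is the heaviest monomial $v_a\wedge v_b$ which occurs in it.
We view $v_a\wedge v_b$ as an edge between the vertices $v_a$ and $v_b$.

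\begin{lem*}
Suppose that leading terms of elements of $U$ form a graph with $u$ edges and
$\tau$ triangles, in which all degrees are at most $m-1$. Then
\[
\on{rk}(U,h)\ge u(n-1)-\tbinom{m-1}2-\tau\qquad\text{for all }h\ne0 .
\]
\end{lem*}

\begin{demo}{Proof}
Regard $R$ as a covariant $4$-tensor. Then $\on{rk}(U,h)$ is invariant under
$GL(n)$, and it is lower semicontinuous in $U$ and in the line $\R h$. Apply
the diagonal one-parameter group with the given weights and pass to the limit.
The space $U$ tends to the span of its leading terms, and $\R h$ tends to some
$\R v_i$.

It therefore suffices to bound the rank of the $u(n-1)$ nonzero functionals
$R_{abil}$, where $v_a\wedge v_b$ is an edge and $l\ne i$. Linear relations
between components of $R$ split according to the multiset of indices. Only two
kinds of multisets can carry more than one of our functionals. The first is
$\{i,i,a,l\}$, with $R_{iail}=R_{ilia}$. This gives one relation for each pair
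of edges at $v_i$. The second consists of four distinct indices. Any two of
$R_{abil},R_{blia},R_{laib}$ are independent, and the three satisfy the Bianchi
identity. This gives at most one relation for each triangle.
\qed\end{demo}

\begin{thm}\label{generic}
Let $N$ be a closed manifold of dimension $n$. The Riemannian metrics on $N$
which are $m$-admissible for all $7\le m<n$ form a $C^2$-open and
$C^\infty$-dense set.
\end{thm}

\begin{demo}{Proof}
Openness follows from \ref{adm}. Fix $7\le m<n$. We show that the tensors which
are not $m$-admissible lie in an $O(n)$-invariant semialgebraic subset of
$\mathcal R$ of codimension greater than $n$. The closure of this subset has the
same codimension and is a finite union of submanifolds; see \cite{BCR} for the
facts on semialgebraic sets which we use. The map from $2$-jets of metrics to
curvature tensors is a submersion. By Thom's jet transversality theorem
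\cite{GG}, the curvature of a dense set of metrics then avoids this closure at
every point of $N$. This will prove the theorem.

Let $R$ be non-admissible. A connected semialgebraic set is connected by
piecewise smooth paths. So there are a unit vector $h$ and a smooth arc $e(t)$
in a fiber of $\Phi_{R,h}$ whose image plane $E(t)$ has nonzero velocity. Write
\[
e'=(A+\Omega)e,\qquad 0\ne A\in\on{Hom}(E,E^\bot),\quad
\Omega\in\mathfrak{so}(E).
\]
Differentiating $\Phi_{R,h}(e(t))$ gives $R(\beta)h=0$ for all $\beta$ in the
span $U$ of the bivectors
\begin{equation}
\beta(x,y)=(A+\Omega)x\wedge y+x\wedge(A+\Omega)y,\qquad x,y\in E .
\tag{1}
\end{equation}
Let $\varrho$ be the rank of $A$. The data $(E,\Omega,A,h)$ depend on at most
\[
m(n-m)+\tbinom m2+\varrho(n-1)+(n-1)
\]
parameters. Suppose that for all data of a given type we find a graph as in
\ref{count}, with $u$ edges and at most $\tau$ triangles. Since
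$\binom m2+\binom{m-1}2=(m-1)^2$, the tensors $R$ which admit such data then
form a set of codimension at least
\begin{equation}
(u-m-\varrho-1)(n-1)+m-1-\tau .
\tag{2}
\end{equation}
One of the following three cases occurs.

\smallskip\noindent
(3) \emph{At some time, $\varrho\ge2$.} Choose a basis $x_1,\dots,x_m$ of $E$
whose last $m-\varrho$ elements span $\ker A$. Put $w_a=Ax_a$ for
$a\le\varrho$, and complete these vectors to a basis of $\R^n$. Choose the
weights so that each $w_a$ is much heavier than $w_{a+1}$ and than all $x_b$.
For $a\le\varrho$ and $a<b\le m$, the leading term of $\beta(x_a,x_b)$ is
$w_a\wedge x_b$. This graph is bipartite, its degrees are at most $m-1$, and
\[
u-\varrho=\tfrac12\varrho(2m-\varrho-3).
\]
This function is concave in $\varrho$. Its values at $\varrho=2$ and
$\varrho=m$ are $2m-5$ and $\frac12m(m-3)$. Both are at least $m+2$, because
$m\ge7$. So (2) is at least $n+m-2>n$.

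\smallskip\noindent
(4) \emph{At some time, $\varrho=1$ and $\Omega\ne0$.} Let $x_1,\dots,x_m$ be
an orthonormal basis of $E$ with $E_0=\ker A=\on{span}(x_2,\dots,x_m)$. Make
$w=Ax_1$ much heavier than the other basis vectors. The bivectors
$\beta(x_1,x_b)$ give the $m-1$ edges $w\wedge x_b$, $b\ge2$.

We claim that the $\beta(x,y)$ with $x,y\in E_0$ span a subspace of
$\bigwedge^2E$ of dimension at least $m-2$. If $x=\Omega x_1\ne0$, take
$y\in E_0\cap x^\bot$. The component of $\beta(x,y)$ in $x_1\wedge E_0$ is then
$-|x|^2x_1\wedge y$, and the claim follows. If $\Omega x_1=0$, the span is the
tangent space of the adjoint orbit of $\Omega$ in the simple Lie algebra
$\mathfrak{so}(m-1)$. This algebra acts faithfully by Killing fields on the
orbit. So the dimension $j$ of the orbit satisfies
$\binom{j+1}2\ge\binom{m-1}2$, that is, $j\ge m-2$.

We can thus add $m-2$ edges between the $x_b$. Then $u=2m-3$, all degrees are at
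most $m-1$, and $\tau\le m-2+\frac13\binom{m-2}2$. Since $n-1\ge m\ge7$, the
number (2) is at least
\[
n+(m-6)m-\tfrac16(m-2)(m-3)>n .
\]

\smallskip\noindent
(5) \emph{At all times, $\varrho=1$ and $\Omega=0$.} After reparametrizing a
subarc we have $e'b=\langle a,b\rangle w$ for $b\in\R^m$, with unit vectors
$a(t)\in\R^m$ and $w(t)\in E(t)^\bot$. Differentiating
$\langle w,eb\rangle=0$ gives $w'=-ea+z$, where $z$ is orthogonal to $E$ and to
$w$. By (1) we have $R(w\wedge eb)h=0$ for every smooth choice of
$b(t)\perp a(t)$. We differentiate this once more and use
$\langle b',a\rangle=-\langle b,a'\rangle$. It follows that $R(\beta)h=0$ for
\[
\beta=w\wedge eb\quad\text{and}\quad
\beta=w'\wedge eb-\langle b,a'\rangle\,w\wedge ea,\qquad b\perp a .
\]
Let $U$ now be the span of these bivectors, at a fixed time. Take a basis of
$\R^n$ which contains $w$, $w'$ and a basis $x_2,\dots,x_m$ of $e(a^\bot)$. Make
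$w$ much lighter than the other vectors. We get the edges $w\wedge x_b$ and
$w'\wedge x_b$. Thus $u=2m-2$, $\tau=0$, and the degrees are at most $m-1$.

The space $U$ is determined by $E$ and the two pairs $(w,ea)$ and $(z,ea')$.
Given $E$, each pair adds at most $n-1$ parameters. So the bound (2) applies
with $\varrho$ replaced by $2$. It gives $(m-5)(n-1)+m-1>n$.
\qed\end{demo}

\section{A Sobolev inequality which is uniform in the immersion}\label{s4}

\begin{thm}\label{sobolev}
Let $(N,g)$ be $m$-admissible, and let $k\ge\frac m2+3$ be an integer. There is
a constant $C=C(N,g,m,k)$ such that
\[
\|h\|_\infty+\|\nabla h\|_\infty\le C\|h\|_{H^k}
\]
for every closed $m$-manifold $M$, every $f\in\Imm(M,N)$ and every
$h\in\Gamma(f^*TN)$.
\end{thm}

The proof occupies \ref{graph}--\ref{end}. Fix $q<\infty$ so large that
\[
\gamma:=\frac1m-\frac1q-\frac1{2k-2}>0 .
\]
In particular $q>m$. Let $W=(h,\Theta)$ be as in \ref{theta}, and put
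$B=\|\nabla W\|_q$. This number is finite, but so far we have no bound for it.
All constants in \ref{graph}--\ref{end} depend only on $N,g,m,k$. We write
$D_a$ for the open Euclidean $m$-disc of radius $a$.

\subsection{The immersion is a graph where $h$ is large}\label{graph}

\begin{lem*}
There are $\rho_0,C_1>0$ with the following property. Let $0<\rho\le\rho_0$ and
\[
|h(x)|>C_1\rho^{1-m/q}B .
\]
Then there is an embedding $\chi:D_{10\rho}\to M$ with $\chi(0)=x$ whose
differential distorts lengths by a factor at most $2$. For $a\le10\rho$, the set
$\chi(D_a)$ contains the ball of radius $a/2$ about $x$.
\end{lem*}

\begin{demo}{Proof}
We use normal coordinates of $N$ at $f(x)$. By bounded geometry we can take
$\rho_0$ so small that, on the ball of radius $100\rho_0$, the metric is as
close as we like to the Euclidean one, and parallel transport along curves of
length at most $100\rho_0$ is as close as we like to the identity. Let $P(y)$
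be the Euclidean projection onto $Tf(T_yM)$, and let $\pi=P(x)$.

Suppose that $a\le10\rho$ and that $\chi:D_a\to M$ is smooth, where
$D_a\subset Tf(T_xM)$, with
\begin{equation}
\chi(0)=x,\qquad \pi\circ f\circ\chi=\on{Id},\qquad
\|P\circ\chi-\pi\|\le\tfrac14 .
\tag{1}
\end{equation}
Such a map is unique, and it exists for small $a$. It is an embedding which
distorts lengths by a factor at most $2$. We show that $\frac14$ can be improved
to $\frac15$.

Let $z\in D_a$ and $F=|\nabla W|\circ\chi$. Average, over $y\in D_a$, the
integral of $F$ along the broken line from $0$ through $y$ to $z$. The result
is at most
\[
C\int_{D_a}F(y)\bigl(|y|^{1-m}+|y-z|^{1-m}\bigr)\,dy\le Ca^{1-m/q}B .
\]
So there is a path $c$ from $x$ to $\chi(z)$, of length at most $60\rho$, with
\[
\int_c|\nabla W|\le C\rho^{1-m/q}B\le CC_1^{-1}|h(x)| .
\]
Trivialize $TM$ and $f^*TN$ along $c$ by parallel orthonormal bases. Then $Tf$
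becomes a path of frames $e(t)$, the curvature of $N$ becomes a path $R(t)$ in
$\mathcal R$, and
\[
\Theta(t)=\Phi_{R(t),h(t)}(e(t)).
\]
Along the path, $h(t)$ and $\Theta(t)$ vary by at most $CC_1^{-1}|h(x)|$, and
$R(t)$ varies by at most $C\rho_0$. Hence, for $\hat h=h(0)/|h(0)|$, the
function $\Phi_{R(0),\hat h}(e(t))$ varies by at most $C(C_1^{-1}+\rho_0)$. We
choose $C_1$ and $\rho_0$ so that this is less than the number $\delta$ of
\ref{adm}. Then the path $e(t)$ is narrow. Returning to normal coordinates, we
get $\|P(\chi(z))-\pi\|\le\frac15$.

The Lipschitz map $\chi$ extends to the closed disc. The map $\pi\circ f$ is
injective on the compact image, and it is a local diffeomorphism near it. So
$\chi$ extends to a larger disc, and (1) still holds there. Thus $\chi$ exists
on $D_{10\rho}$. Finally, a curve from $x$ which leaves $\chi(D_a)$ has length
at least $a/2$.
\qed\end{demo}

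\subsection{An inequality for level sets}\label{level}
Near the zeros of $h$ we have no control of the geometry. An integration by
parts shows that this region can be ignored where the gradient is large.

\begin{lem*}
There are $C$ and $0<v_0\le1$ with the following property. Let $S$ be $h$ or
$W$, and let $V(t)$ be the volume of $\{|\nabla S|>t\}$. If $0<t<t'\le2t$ and
$V(t)\le v_0$, then
\[
(t'-t)V(t')\le C\,\frac Bt\,V(t)^{\frac1m-\frac1q}
\int_{\{|\nabla S|>t\}}|\nabla^2S| .
\]
\end{lem*}

\begin{demo}{Proof}
We may assume that $V(t)>0$, so $B>0$. Denote the integral on the right by $J$,
and put
\[
\varphi=\min\bigl((|\nabla S|-t)_+,\,t'-t\bigr).
\]
Then $\int\varphi\ge(t'-t)V(t')$ and $\int|d\varphi|\le J$. Define $\rho$ by
$|D_\rho|=2^{m+1}V(t)$, and choose $v_0$ so that $\rho\le\rho_0$. Put
$s=C_2\rho^{1-m/q}B$. By \ref{theta}.(1) we can choose $C_2$ so that
\ref{graph} applies at all points where $|S|\ge s$.

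\smallskip\noindent
\emph{The set $\{|S|\ge s\}$.} Choose a maximal $\rho/2$-separated family of
points $x_i$ in this set, with the charts $\chi_i$ of \ref{graph}. The sets
$U_i=\chi_i(D_\rho)$ cover it. They have bounded overlap. Indeed, the balls of
radius $\rho/4$ about the $x_j$ are disjoint and have volume at least $c\rho^m$.
If $U_j$ meets $U_i$, then the ball about $x_j$ lies within distance $5\rho$ of
$x_i$. So it lies in $\chi_i(D_{10\rho})$, whose volume is at most $C\rho^m$.

By the choice of $\rho$, the function $\varphi\circ\chi_i$ vanishes on at least
half of $D_\rho$. The Euclidean Poincar\'e inequality gives
$\int_{U_i}\varphi\le C\rho\int_{U_i}|d\varphi|$. Summing over $i$ we get
\begin{equation}
\int_{\{|S|\ge s\}}\varphi\le C\rho J .
\tag{1}
\end{equation}

\smallskip\noindent
\emph{The set $\{|S|<s\}$.} Let $Z=s(s^2+|S|^2)^{-1/2}S$. Then $|Z|\le s$ and
\[
\langle\nabla Z,\nabla S\rangle\ge\frac{s^3|\nabla S|^2}{(s^2+|S|^2)^{3/2}} .
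\]
The right side is nonnegative, and it is at least $t^2/3$ where $|S|<s$ and
$\varphi>0$. Moreover $\varphi\le t$, and $|\nabla S|\le2t$ almost everywhere on
the set where $d\varphi\ne0$. Integration by parts yields
\begin{equation}
\frac{t^2}3\int_{\{|S|<s\}}\varphi
\le\int\varphi\,\langle\nabla Z,\nabla S\rangle
\le s\int\bigl(|d\varphi|\,|\nabla S|+\sqrt m\,\varphi\,|\nabla^2S|\bigr)
\le CstJ .
\tag{2}
\end{equation}

By (1) and (2) we have $\int\varphi\le C(\rho+s/t)J$. Chebyshev's inequality
gives $1\le(B/t)V(t)^{-1/q}$. So both $\rho$ and $s/t$ are at most
$C(B/t)V(t)^{1/m-1/q}$.
\qed\end{demo}

\subsection{Proof of Theorem \ref{sobolev}}\label{end}
Let $\|h\|_{H^k}=1$. For both choices of $S$ we have $V(t)\le Ct^{-2}$ by
\ref{theta}.(1). Fix a constant $t_0\ge1$ such that $V(t)\le v_0$ for
$t\ge t_0$.

\smallskip\noindent
(1) \emph{The number $B$ is bounded.} Take $S=W$ and $l=k-3\ge\frac m2$. We
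apply \ref{interp}.(1) to $X=\nabla W$. Since $\|\nabla^{l+1}W\|_2\le C$, we get
\[
\|\nabla^2W\|_p\le CB^{1-1/l},\qquad
\frac1p=\Bigl(1-\frac1l\Bigr)\frac1q+\frac1{2l}.
\]
For $t\ge t_0$, Lemma \ref{level} and H\"older's inequality give
\[
tV(2t)\le C\,\frac{B^{2-1/l}}t\,V(t)^{\sigma},\qquad
\sigma=1-\frac{2-1/l}q+\Bigl(\frac1m-\frac1{2l}\Bigr).
\]
The last bracket is nonnegative, and we may drop it because $V(t)\le1$.
Inserting $V(t)\le(B/t)^q$ on the right, we obtain
\[
V(2t)\le CB^q\,t^{-q-1/l}.
\]
Hence, for every $K\ge2t_0$,
\[
B^q=q\int_0^\infty t^{q-1}V(t)\,dt\le CK^{q-2}+CK^{-1/l}B^q .
\]
For a large constant $K$ the last term is absorbed by the left side. So
$B\le C$.

\smallskip\noindent
(2) \emph{The number $\Lambda=\|\nabla h\|_\infty$ is bounded.} Assume that
$\Lambda\ge2t_0$, and take $S=h$. By \ref{interp}.(1) we have
\[
\|\nabla^2h\|_{2k-2}\le C\Lambda^{1-1/(k-1)}\le C\Lambda .
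\]
So Lemma \ref{level}, H\"older's inequality and (1) give
\[
(t'-t)V(t')\le CV(t)^{1+\gamma}
\qquad\text{for }\tfrac12\Lambda\le t<t'\le\Lambda .
\]
The numbers $V_i=V\bigl((\frac34-2^{-i-2})\Lambda\bigr)$ therefore satisfy
\[
V_0\le1,\qquad V_{i+1}\le C_3\,2^i\Lambda^{-1}V_i^{1+\gamma}.
\]
If $\Lambda\ge2^{1/\gamma}C_3$, then $V_i\le2^{-i/\gamma}$ by induction. This
forces $V(\frac34\Lambda)=0$, contrary to the definition of $\Lambda$.

\smallskip\noindent
(3) \emph{The number $\|h\|_\infty$ is bounded.} If $|h(x)|$ exceeds a suitable
constant, then by (1) Lemma \ref{graph} applies at $x$ with $\rho=\rho_0$. By
(2) we then also have $|h|\ge\frac12|h(x)|$ on $\chi(D_{\rho_0})$. This set has
volume at least $c\rho_0^m$, and $\|h\|_2\le1$. So $|h(x)|\le C$.
\qed

\begin{prop}\label{sharp}
Let $m$ be even and at least $4$, or odd and at least $9$. For an integer
$k<\frac m2+3$, the inequality of Theorem \ref{sobolev} fails in every $(N,g)$.
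If $N$ contains a flat open set, it fails for all $m\ge2$ and all $k$.
\end{prop}

\begin{demo}{Proof}
Take Fermi coordinates $(x,y)\in\R\times\R^{n-1}$ along a short geodesic
segment. The metric is Euclidean up to $O(|y|^2)$, and the Christoffel symbols
are $O(|y|)$. Consider the tube $\{y\in\R^m,\ |y|=r\}$ around the segment,
closed up by two caps. After rescaling by $1/r$, the induced metric on the tube
differs from the product metric by $O(r^2)$ in every $C^j$-norm. Likewise, the
connection form of $f^*TN$ is $O(r^2)$ in every $C^j$-norm.

Let $\psi\ne0$ be a fixed bump function, and let $h=\psi(x/\ell)\partial_x$,
where $\ell\ge r$ is small. Then
\[
|\nabla^jh|\le C(\ell^{-j}+r^{2-j}),\qquad \|\nabla h\|_\infty\ge c/\ell ,
\]
and the support of $h$ has volume at most $C\ell r^{m-1}$. For $k\ge3$ and
$\ell=r^{1-2/k}$ we get
\[
\frac{\|\nabla h\|_\infty}{\|h\|_{H^k}}\ge c\,r^{\,k-3-\frac m2+\frac3k}.
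\]
The exponent is negative if $k=\frac m2+2\ge4$, and also if
$k=\frac m2+\frac52\ge7$. Let $r\to0$. Failure at one order implies failure at
all lower orders. In the flat case the terms $r^{2-j}$ are absent, and for fixed
$\ell$ the ratio is at least $c\,r^{-(m-1)/2}$.
\qed\end{demo}

\section{Geodesic distance and completeness}\label{s5}

Throughout this section $(N,g)$ is $m$-admissible, $k\ge\frac m2+3$ is an
integer, and $\on{dist}$ is the geodesic distance of $G^k$. We write
$\|h\|_G^2=G^k_f(h,h)$.

\subsection{Lower bounds for the distance}\label{distance}
Let $t\mapsto f(t)$ be a smooth path of immersions, with velocity $h$. For
$0\ne X\in TM$ we have
\[
\bigl|\partial_t\log(f^*g)(X,X)\bigr|
=\frac{2\,|g(\nabla_Xh,Tf.X)|}{|Tf.X|^2}\le2\|\nabla h\|_\infty .
\]
Integrating Theorem \ref{sobolev} along paths gives the following.

\begin{prop*}
There is a constant $C$, independent of $M$, such that all
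$f_0,f_1\in\Imm(M,N)$ satisfy
\[
\sup_{x\in M}d_N\bigl(f_0(x),f_1(x)\bigr)
+\sup_{0\ne X\in TM}\Bigl|\log\frac{(f_1^*g)(X,X)}{(f_0^*g)(X,X)}\Bigr|
\le C\on{dist}(f_0,f_1).
\]
\end{prop*}

\begin{cor*}
The induced distance
$\inf_{\varphi\in\on{Diff}(M)}\on{dist}(f_0,f_1\circ\varphi)$ on $B_i(M,N)$ is
at least $C^{-1}$ times the Fr\'echet distance
$\inf_\varphi\sup_xd_N(f_0(x),f_1(\varphi(x)))$. It separates the points of
$B_i(M,N)$.
\end{cor*}

\begin{demo}{Proof}
The first assertion is immediate. Let $\on{dist}(f_0,f_1\circ\varphi_i)\to0$.
Then the bi-Lipschitz constants of $\varphi_i:(M,f_0^*g)\to(M,f_1^*g)$ tend to
$1$. A subsequence converges uniformly to an isometry $\varphi$ with
$f_0=f_1\circ\varphi$. It is smooth by the theorem of Myers and Steenrod.
\qed\end{demo}

\subsection{Higher derivatives on metric balls}\label{higher}
Embed $N$ as a closed submanifold of some $\R^d$, and regard $f$ and $h$ as maps
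into $\R^d$. Fix a smooth background metric on $M$, with covariant derivative
$D$. From now on, Lebesgue and Sobolev norms refer to this metric.

The difference $\nabla h-Dh$ is bilinear in $Df$ and $h$, with coefficients
depending on $f$. The Christoffel symbols of $f^*g$ are affine in $D^2f$, with
coefficients depending on the $1$-jet of $f$. By induction on $j\ge1$ we get a
finite expansion
\begin{equation}
\nabla^jh=D^jh+\sum F(x,f,Df)\bigl(D^ah,D^{b_1}f,\dots,D^{b_\nu}f\bigr).
\tag{1}
\end{equation}
Each $F$ is a multilinear map which depends smoothly on the $1$-jet of the
immersion, and in each term
\[
\nu\ge0,\qquad a<j,\qquad b_i\ge2,\qquad \max(a,1)+\sum_i(b_i-1)\le j .
\]
Put $p_0=p_1=\infty$ and $p_j=2(k-1)/(j-1)$ for $2\le j\le k$. Then $p_k=2$,
and in each term
\begin{equation}
\frac1{p_a}+\sum_i\frac1{p_{b_i}}\le\frac1{p_j}.
\tag{2}
\end{equation}
We have $H^k\subset C^1$, and so $H^k\subset W^{j,p_j}$ by \ref{interp}.(1).
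Thus (1) and H\"older's inequality show that $G^k$ extends smoothly to
$\Imm^k(M,N)$.

\begin{prop*}
Let $\mathcal B\subset\Imm^k(M,N)$ be a ball of finite radius for $\on{dist}$.
Then the $1$-jets of all $f\in\mathcal B$ lie in one compact set of $1$-jets of
immersions. Moreover, for $f\in\mathcal B$ and all tangent vectors $h$ at $f$,
\[
\|f\|_{H^k(M,\R^d)}\le C_{\mathcal B},\qquad
C_{\mathcal B}^{-1}\|h\|_G\le\|h\|_{H^k(M,\R^d)}\le C_{\mathcal B}\|h\|_G .
\]
\end{prop*}

\begin{demo}{Proof}
Smooth immersions, vectors and paths are dense, and $G^k$ is continuous. So we
may assume that the center $f_0$ is smooth, and consider only smooth paths of
bounded length which start at $f_0$. The assertion on $1$-jets follows from
\ref{distance} and the completeness of $N$. In particular the coefficients $F$
are bounded, and the metrics $f^*g$ are uniformly equivalent to the background
metric. Theorem \ref{sobolev} and \ref{interp}.(1), applied to $\nabla h$, give
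\[
\|\nabla^jh\|_{p_j}\le C\|h\|_G\qquad\text{for }0\le j\le k .
\]

We prove by induction on $j\le k$ that
\[
\|D^jf\|_{p_j}\le C\quad\text{and}\quad\|D^jh\|_{p_j}\le C\|h\|_G
\quad\text{on }\mathcal B .
\]
For $j\le1$ this follows from what we have just said and from (1). Let $j\ge2$.
A term of (1) which contains $D^jf$ has $\nu=1$ and $a\le1$. All other terms of
the sum are controlled by (2) and the induction hypothesis. Therefore
\[
\|D^jh\|_{p_j}\le C\bigl(1+\|D^jf\|_{p_j}\bigr)\|h\|_G .
\]
Take for $h$ the velocity of a path from $f_0$. Gronwall's lemma then bounds
$\|D^jf\|_{p_j}$ in terms of the length of the path. Inserting this bound
completes the induction. The remaining inequality
$\|h\|_G\le C\|h\|_{H^k(M,\R^d)}$ now follows from (1) and (2).
\qed\end{demo}

\begin{thm}\label{complete}
Let $(N,g)$ be $m$-admissible, let $M$ be a closed $m$-manifold, and let
$k\ge\frac m2+3$ be an integer. Then:
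\begin{enumerate}
\item $G^k$ is a smooth strong Riemannian metric on $\Imm^k(M,N)$, and this
space is metrically complete. It is the metric completion of $\Imm(M,N)$.
\item All geodesics in $\Imm^k(M,N)$ exist for all time. Those with smooth
initial data stay smooth, so $(\Imm(M,N),G^k)$ is geodesically complete.
\item Any two points in one component of $\Imm^k(M,N)$ are joined by a
minimizing geodesic.
\end{enumerate}
In particular this holds for an open and dense set of metrics on any closed
manifold $N$, whenever $7\le m<\dim N$, and in all the examples of
\ref{examples}.
\end{thm}

\begin{demo}{Proof}
(1) The metric is smooth and strong by \ref{higher}. A Cauchy sequence lies,
from some index on, in a metric ball, and almost minimizing paths between its
terms lie in a larger ball. By \ref{higher} the sequence converges in
$H^k(M,\R^d)$, and the limit is an immersion into $N$. Since $G^k$ is
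continuous, the sequence also converges for $\on{dist}$. The last assertion
follows from the density of smooth immersions and paths.

\smallskip\noindent
(2) A metrically complete strong Riemannian manifold is geodesically complete
(\cite{L}, VIII, Proposition 6.5). For the regularity we use the argument of
Ebin and Marsden \cite{EM}. Let $f$ and $h$ be smooth, and let $\varphi_s$ be the
flow of a smooth vector field $X$ on $M$. Composition with $\varphi_s$ is an
isometry of $G^k$, so
\[
\exp_f(th)\circ\varphi_s=\exp_{f\circ\varphi_s}(t\,h\circ\varphi_s).
\]
The right side is a smooth function of $(t,s)$ with values in $H^k$. Hence
$X^j\exp_f(th)$ lies in $H^k$ and depends smoothly on $t$, for all $X$ and $j$.
So the geodesic is a smooth path of smooth immersions.

\smallskip\noindent
(3) Let $f_i:[0,1]\to\Imm^k(M,N)$ be paths with the given ends whose energies
tend to the infimum, and let $h_i=\partial_tf_i$. The paths lie in one metric
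ball. By \ref{higher} they are bounded in $H^1([0,1],H^k)$. A subsequence
converges weakly in this space to a path $f$, with velocity $h$. By the theorems
of Rellich and Arzel\`a--Ascoli, it converges uniformly in $t$ in the norms of
$C^1$ and of $H^{k-1}$. By the assertion on $1$-jets in \ref{higher}, $f$ is a
path of immersions. Interpolation between $C^1$ and $H^k$ shows that
$D^bf_i\to D^bf$ in $L^{p_b}$ for $b<k$, uniformly in $t$.

Let $\nabla_i$ be the connection belonging to $f_i$. The fields
$\nabla_i^jh_i$, $j\le k$, are bounded in $L^2([0,1]\times M)$. We claim that
they converge weakly to $\nabla^jh$. It suffices to check that each term of
\ref{higher}.(1) converges in the sense of distributions. The coefficients
$F(x,f_i,Df_i)$ converge uniformly, and the products which they multiply are
bounded in $L^2$. So we need only consider these products.

If no factor $D^kf_i$ occurs, then the factors $D^bf_i$ converge strongly and
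$D^ah_i$ converges weakly, in spaces which match by \ref{higher}.(2). Otherwise
the product is $D^kf_i\otimes D^ah_i$ with $a\le1$. Its first factor converges
strongly in $C([0,1],H^{-1})$, and its second factor converges weakly in
$L^2([0,1],H^1)$. This proves the claim.

The metrics and volume densities converge uniformly. So the energy of $f$ is at
most the lower limit of the energies of the $f_i$. Thus $f$ minimizes the
energy, and it is a minimizing geodesic.
\qed\end{demo}

\begin{thebibliography}{99}

\bibitem{BHM} M.~Bauer, P.~Harms, P.~W.~Michor,
\emph{Sobolev metrics on shape space of surfaces},
J. Geom. Mech. 3 (2011), 389--438.

\bibitem{BMM} M.~Bauer, C.~Maor, P.~W.~Michor,
\emph{Sobolev metrics on spaces of manifold valued curves},
arXiv:2007.13315.

\bibitem{BMW} M.~Bauer, C.~Maor, B.~Wirth,
\emph{Completeness of reparametrization-invariant Sobolev metrics on the space
of surfaces}, arXiv:2512.01566.

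\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy,
\emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Br} M.~Bruveris,
\emph{Completeness properties of Sobolev metrics on the space of curves},
J. Geom. Mech. 7 (2015), 125--150.

\bibitem{BrMM} M.~Bruveris, P.~W.~Michor, D.~Mumford,
\emph{Geodesic completeness for Sobolev metrics on the space of immersed plane
curves}, Forum Math. Sigma 2 (2014), e19.

\bibitem{EM} D.~G.~Ebin, J.~Marsden,
\emph{Groups of diffeomorphisms and the motion of an incompressible fluid},
Ann. of Math. 92 (1970), 102--163.

\bibitem{GG} M.~Golubitsky, V.~Guillemin,
\emph{Stable mappings and their singularities}, Springer, 1973.

\bibitem{H} R.~S.~Hamilton,
\emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. 17 (1982), 255--306.

\bibitem{L} S.~Lang,
\emph{Fundamentals of differential geometry}, Springer, 1999.

\bibitem{La} J.~Langer,
\emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental
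form}, Math. Ann. 270 (1985), 223--234.

\bibitem{MS} J.~H.~Michael, L.~M.~Simon,
\emph{Sobolev and mean-value inequalities on generalized submanifolds of
$\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{MM} P.~W.~Michor, D.~Mumford,
\emph{Vanishing geodesic distance on spaces of submanifolds and
diffeomorphisms}, Doc. Math. 10 (2005), 217--245.

\bibitem{St} G.~Stampacchia,
\emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second
ordre \`a coefficients discontinus},
Ann. Inst. Fourier 15 (1965), 189--257.

\end{thebibliography}
\end{document}
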